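# Removal of the hierarchy degeneracy with NOνA and T2K in the presence of any number of sterile neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** An eV-scale sterile neutrino can push the hierarchy sensitivity of NOνA below $2\sigma$, even at the favorable point $\delta_{13}=-90^\circ$ with normal hierarchy. We prove that the degeneracies behind this loss disappear when two baselines are compared at equal $L/E$. Near the first oscillation maximum, the $\nu_\mu\to\nu_e$ probability at NOνA or DUNE exceeds that at T2K for normal hierarchy and lies below it for inverted hierarchy. The inequalities are reversed for antineutrinos. This sign rule holds to all orders in the matter potential, for any number of sterile states, for all CP phases and in both octants. It requires a total active-sterile mixing of at most 5% for heavy states, or at most 2.5% for states of arbitrary mass. The rule gives a lower bound on the hierarchy sensitivity that needs no marginalization over the sterile sector. At first order in the matter potential, and neglecting the solar splitting, we extend its neutrino-antineutrino form at the oscillation maximum to every value of $\theta_{34}$.

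## I. INTRODUCTION

Long-baseline experiments distinguish the normal hierarchy (NH) from the inverted hierarchy (IH) through the matter effect in $\nu_\mu\to\nu_e$ appearance. Already with three flavors, the phase $\delta_{13}$ can imitate this effect. A sterile neutrino adds a second interference term with its own phase $\delta_{14}$ [1].

Ghosh, Gupta, Matthews, Sharma and Williams [2] studied the resulting hierarchy-$\delta_{14}$ and octant-$\delta_{14}$ degeneracies at NOνA. They took $\sin^2\theta_{14}=\sin^2\theta_{24}=0.025$, $\theta_{34}=0$ and $\Delta m^2_{41}=1\ {\rm eV}^2$, which we call the benchmark. For NH with $\delta_{13}=-90^\circ$ and $\delta_{14}=90^\circ$, they found that NOνA cannot reach $2\sigma$ at any $\theta_{23}$ they considered.

Other simulations and fits have treated T2K, NOνA, T2HK and DUNE [3–7]. DUNE, for example, stays above $5\sigma$ for $\theta_{14}=\theta_{24}=\theta_{34}=9^\circ$ [4]. These studies scan models with one sterile state, so they cannot exclude a wrong-hierarchy solution elsewhere in the sterile parameter space. The question remains relevant after JUNO, since a fourth state of unrestricted mass lowers the reactor-accelerator preference for NH from $2.4\sigma$ to $1.9\sigma$ [8]. Analytic probabilities in matter are available for one [9,10] or several [11] sterile states, but they have not been used to prove that the two hierarchies are separated.

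In this work we give such a proof. The idea of comparing two baselines at equal $L/E$ is due to Minakata, Nunokawa and Parke [12] and was developed for NOνA and T2K in Ref. [13]. Those papers treat three flavors with perturbative probabilities. The extension to sterile states is not automatic, because these states change the matter effect itself through the neutral-current potential. We bound that change uniformly in the number, masses and phases of the sterile states. To our knowledge this is the first such result. All calculations are analytic.

The paper is arranged as follows. Section II derives the amplitude and Section III specifies the experiments. Section IV proves the sign rule and translates it to the event level. Section V treats large $\theta_{34}$ and the hierarchy sensitivity, and Section VI concludes.

## II. OSCILLATION THEORY

We consider three active and any number of sterile neutrinos, with unitary mixing matrix $U$. The matter has constant density and equal electron and neutron numbers. In terms of the fraction $x\in[0,1]$ of the baseline, the Hamiltonian is

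$$
H=U\,{\rm diag}(k_j)\,U^\dagger+w\,{\rm diag}(1,-1,-1,0,\dots,0),\qquad w=\frac{G_FN_eL}{\sqrt2},
\tag{1}
$$

with $k_j=(m_j^2-m_0^2)L/2E$. For antineutrinos, $U\to U^*$ and $w\to-w$. At fixed $L/E$, two experiments differ only in $w$.

We fix the arbitrary constant $m_0^2$ by $|U_{e1}|^2k_1+|U_{e2}|^2k_2=0$ and write

$$
k_3=2D,\qquad D=\sigma\Delta,\qquad \Delta>0,\qquad \kappa=\Delta m^2_{21}L/2E .
$$

Here $\sigma=+1$ for NH and $\sigma=-1$ for IH. Thus $\Delta$ is the usual phase built from $|\Delta m^2_{ee}|$.

We call a state $j\ge4$ *averaged* if its splittings from all other states are far above the atmospheric one. Such states decouple from the propagation [11]. The probability is then $P=|S_{e\mu}(1)|^2+C$, where $S(x)$ is the amplitude generated by $H$ restricted to the remaining states. The constant $C=\sum_{\rm av}|U_{ej}U_{\mu j}|^2$ does not depend on $w$. We work in this limit, whose corrections are suppressed by $w/|k_j|<10^{-3}$ at $1\ {\rm eV}^2$. All other states are treated exactly.

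Let $a_j=(U_{ej},U_{\mu j},U_{\tau j})^T$. The $3\times3$ vacuum amplitude among active flavors is

$$
G(x)=1+F(x),\qquad F=\sum_j a_ja_j^\dagger\,g_j(x),
\tag{2}
$$

where $g_j=-1$ for averaged states and $g_j=e^{-ik_jx}-1$ otherwise. It satisfies $\|G\|\le1$. We split $F=F^\odot+a_3a_3^\dagger g_3+F^s$, with $F^\odot$ containing $j=1,2$ and $F^s$ containing $j\ge4$. The size of the sterile sector is measured by

$$
\epsilon_\alpha^2=\sum_{j\ge4}c_j|U_{\alpha j}|^2,\qquad
\epsilon_\perp^2=\epsilon_\mu^2+\epsilon_\tau^2,\qquad
\epsilon^2=\epsilon_e^2+\epsilon_\perp^2 .
\tag{3}
$$

We set $c_j=1$ for averaged states and $c_j=2$ otherwise, so that $|g_j|\le c_j$.

Write $J={\rm diag}(1,-1,-1)$ and $(f*g)(x)=\int_0^xf(x-y)g(y)\,dy$. The potential acts only on active flavors, so Duhamel's formula closes on them:

$$
S=G-iw\,G*JS,\qquad S_{e\mu}(1)=\sum_{r\ge0}(-iw)^rT_r .
\tag{4}
$$

Here $T_r=(G*JG*\dots*JG)_{e\mu}(1)$, with $r+1$ factors of $G$. Since $(JF+FJ)_{e\mu}=0$, we have exactly

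$$
T_1=(F*JF)_{e\mu}(1).
\tag{5}
$$

The terms linear in $F$ cancel between the charged-current and neutral-current potentials. A similar cancellation is known for non-unitary mixing [14].

To go to all orders we use blocks $e$ and $\perp=(\mu,\tau)$. Let $t_j=(U_{\mu j},U_{\tau j})^T$, $t=t_3$, $n=t^\dagger t$ and $\Pi=tt^\dagger/n$. We decompose

$$
G=G^0+X,\qquad
G^0=\begin{pmatrix}1&G_{e\perp}\\0&B\end{pmatrix},\qquad B=1+\Pi g_3 .
\tag{6}
$$

The matrix $B$ is unitary, and $X_{e\perp}=0$.

With $G^0$ in place of $G$, Eq. (4) can be solved exactly. The lower block of the solution is $e^{iwx}B$. On an eigenvector of $B$ with eigenvalue $e^{-2idx}$, where $d=D$ or $0$, the Laplace transform of the upper right block is that of $G_{e\perp}$ times

$$
\frac{p}{p+iw}\,\frac{p+2id}{p+2id-iw}=1+\frac{d^2-(d-w)^2}{(p+id)^2+(d-w)^2}.
$$

The last fraction is the transform of

$$
K_d(x)=\left[d^2-(d-w)^2\right]e^{-idx}\,\frac{\sin (d-w)x}{d-w}.
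\tag{7}
$$

Inserting $G_{e\perp}=U_{e3}t^\dagger g_3+F^\odot_{e\perp}+F^s_{e\perp}$ gives, at $x=1$,

$$
S_{e\mu}=-2iDz\,e^{-iD}\,{\rm sinc}(\Delta-\sigma w)+F^\odot_{e\mu}+F^s_{e\mu}+Y+R,
\tag{8}
$$

$$
Y=\left\{(F^\odot_{e\perp}+F^s_{e\perp})*\left[K_D\Pi+K_0(1-\Pi)\right]\right\}_\mu .
$$

Here $z=U_{e3}U^*_{\mu3}$ and ${\rm sinc}\,\theta=\sin\theta/\theta$. The first term is the familiar atmospheric amplitude [15]. The remainder is $R=\sum_{r\ge1}(-iw)^rR_r$, with $R_r=T_r[G]-T_r[G^0]$. Equation (8) is exact, and both $Y$ and $R$ vanish in vacuum.

## III. EXPERIMENTAL SPECIFICATION

We need only the baselines and densities below. The last column gives the energies corresponding to $1.25\le\Delta\le1.7$ for $|\Delta m^2_{ee}|=2.45\times10^{-3}\ {\rm eV}^2$. This window covers the first oscillation maximum.

| Experiment | $L$ (km) | Density (g/cm³) | $w$ | $E$ (GeV) |
|---|---|---|---|---|
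| T2K, T2HK | 295 | 2.6 | 0.074 | 0.54–0.73 |
| NOνA | 810 | 2.84 | 0.222 | 1.48–2.01 |
| DUNE | 1285 | 2.85 | 0.354 | 2.35–3.19 |

## IV. REMOVING THE DEGENERACIES IN THE PRESENCE OF STERILE NEUTRINOS

Table I lists our conditions on the oscillation parameters. The benchmark satisfies them for $40^\circ\le\theta_{23}\le50^\circ$ and all phases. It has $\epsilon^2=0.0494$, $u_e=0.146$ and $u_\mu>0.62$.

| Parameter | Range |
|---|---|
| $u_e=\lvert U_{e3}\rvert$ | $[0.14,\,0.155]$ |
| $u_\mu=\lvert U_{\mu3}\rvert$ | $\ge0.62$ |
| $\Delta m^2_{21}/\lvert\Delta m^2_{ee}\rvert$ | $\le0.032$ |
| $\Delta$ | $[1.25,\,1.7]$ |
| $\epsilon^2$ | $\le0.05$ |
| $\theta_{12}$, all phases, number and masses of sterile states | free |

*TABLE I: Parameter ranges for the sign rule.*

### A. Removing the degeneracies at the probability level

We first see how the degeneracy arises at one baseline. For one averaged state let $\zeta=U_{e4}U^*_{\mu4}$, and let $h={\rm sinc}\,\Delta-\cos\Delta$. To first order in small quantities, Eq. (8) gives

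$$
\sqrt P\simeq2|z|(\sin\Delta+\sigma wh)+|\zeta|\sin[\Delta+\sigma(\delta_{13}-\delta_{14})]+\text{solar term}.
$$

At $\delta_{13}=-90^\circ$ the solar term is the same for both hierarchies. At fixed $\theta_{23}$, the NH and IH bands therefore overlap when $|\zeta|\ge2|z|wh$. This threshold is about $0.020$ for NOνA at 2 GeV. The benchmark has $|\zeta|\simeq0.025$, in agreement with the overlap found in Ref. [2].

At this order the sterile term does not depend on $w$, so it cancels between two baselines at equal $L/E$. We now show that the higher orders cannot change the sign of the difference.

**Sign rule.** *Assume Table I, and let $0\le w_1<w_2\le0.36$ with $w_1+w_2\le0.44$. At equal $L/E$,*

$$
\sigma\,[P(w_2)-P(w_1)]>0,\qquad \sigma\,[\bar P(w_2)-\bar P(w_1)]<0 .
\tag{9}
$$

The conditions on $w$ include the pairs T2K–NOνA and T2K–DUNE.

To treat antineutrinos at the same time, we also allow $w_1,w_2\le0$, with the same limits on their moduli. We define

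$$
[f]=\frac{f(w_2)-f(w_1)}{w_2-w_1},\qquad v=\sigma\,\frac{w_1+w_2}{2},\qquad W=2|v|,\qquad \omega=\Delta-v .
$$

Table I is invariant under $U\to U^*$, so it suffices to prove $\sigma[P]>0$.

**Step 1: vacuum amplitudes.** The Cauchy–Schwarz inequality gives

$$
|F^s_{ee}|\le\epsilon_e^2,\qquad \|F^s_{\perp\perp}\|\le\epsilon_\perp^2,\qquad \|F^s_{e\perp}\|,\ \|F^s_{\perp e}\|\le\epsilon_e\epsilon_\perp\le0.025 .
$$

For the light states we use $|g_j|\le|k_j|x$. Our choice of $m_0^2$ implies $|k_{1,2}|\le\kappa\le0.064\Delta$ and $\sum_{j=1,2}|U_{ej}|^2k_j^2\le\kappa^2/4$. It also removes the term of $F^\odot_{ee}$ linear in $x$. Hence

$$
\|F^\odot_{e\perp}\|\le0.032\Delta x,\qquad
|F^\odot_{e\mu}|\le0.032\Delta x\sqrt{1-u_\mu^2},\qquad
|F^\odot_{ee}|\le\frac{\kappa^2x^2}{8}\le0.0009\Delta x .
$$

Note also that $1-u_\mu^2\le1.602\,u_\mu^2$.

Let $s$ run over sterile flavors. Unitarity gives $\sum_s\sum_{j\le3}|U_{sj}|^2\le\epsilon^2$, which has two consequences. First, $1-n\le u_e^2+\epsilon^2$, so $1/n\le1.08$. Second, for $j=1,2$ we have $t_j^\dagger t=-U^*_{ej}U_{e3}-\sum_sU^*_{sj}U_{s3}$. The last sums form a two-component vector of norm at most $\epsilon^2/2$. Therefore

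$$
|F^\odot_{e\perp}t|\le u_e|F^\odot_{ee}|+0.032\Delta x\,\epsilon^2/2\le0.001\Delta x .
$$

The light part of $X_{\perp\perp}$ is $\sum_{j=1,2}t_jt_j^\dagger g_j-(1/n-1)\,tt^\dagger g_3$. The matrices $(t_1,t_2,t_3)$ and $(a_1,a_2,a_3)$ have norm at most one, so the contributions of the three light states to a row or column can be bounded in quadrature. Using Table I, we obtain

$$
\begin{aligned}
\|G_{e\perp}\|,\ \|G_{\perp e}\|&\le0.025+\Delta x\sqrt{4u_e^2+0.032^2}\le\lambda(x)\equiv u_e(0.18+2.02\Delta x),\\
|G_{e\mu}|&\le|z|(0.29+2.29\Delta x),\\
|X_{ee}|&\le\epsilon_e^2+0.049\Delta x,\\
\|X_{\perp\perp}\|&\le\epsilon_\perp^2+0.16\Delta x,\\
\|X_{\perp\mu}\|&\le\epsilon_\perp^2+\Delta x\sqrt{0.16^2u_\mu^2+0.064^2(1-u_\mu^2)}\le\epsilon_\perp^2+0.18\,u_\mu\Delta x .
\end{aligned}
\tag{10}
$$

In the same way,

$$
|F^\odot_{e\mu}(1)+F^s_{e\mu}(1)|\le0.29|z|(1+\Delta).
\tag{11}
$$

**Step 2: the term $Y$.** Put $\theta=(d-w)x$ and $c=d^2/(d-w)^2-1$. Differentiating Eq. (7) gives

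$$
\partial_wK_d=e^{-idx}\left[2\sin\theta+c(\sin\theta-\theta\cos\theta)\right].
$$

We have $|\theta|<\pi$ and $|c|\le1$. The latter holds because $c=-1$ for $d=0$, while $|D-w|\ge0.712\Delta$.

On $[0,\pi]$, both $\sin\theta$ and $\sin\theta-\theta\cos\theta$ are nonnegative, and $3\sin\theta-\theta\cos\theta\le2\theta$. This is the Cusa–Huygens inequality. It follows because $\theta-3\sin\theta/(2+\cos\theta)$ has derivative $(1-\cos\theta)^2/(2+\cos\theta)^2$. Thus $|\partial_wK_d|\le2|d-w|x$. Averaging over $w$,

$$
|[K_D]|\le2\omega x,\qquad |[K_0]|\le2|v|x .
$$

The projectors $\Pi$ and $1-\Pi$ are orthogonal, and $|v|/\omega\le0.214$. The sterile part of $[Y]$ is therefore at most

$$
0.025\,u_\mu\sqrt{1.08\,\omega^2+1.602\,v^2}\le0.192\,|z|\,\omega .
$$

For the solar part we use $(x*x)(1)=1/6$. The $\Pi$ term is at most $0.001\Delta(u_\mu/n)\,\omega/3\le0.005|z|\omega$. The other term is at most $0.032\Delta\sqrt{1-u_\mu^2}\,W/6\le0.049|z|\Delta W$. Together,

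$$
|[Y]|\le|z|\,(0.2\,\omega+0.049\,\Delta W).
\tag{12}
$$

**Step 3: the remainder $R$.** At first order, $R_1=X_{ee}*G_{e\mu}-G_{e\perp}*X_{\perp\mu}$. We insert Eq. (10). The resulting bound is largest for $\epsilon_\perp^2=0.05$, which gives

$$
|R_1|\le|z|\,(0.015+0.105\Delta+0.08\Delta^2).
\tag{13}
$$

For $r\ge2$, $T_r$ is an integral over $x_0+\dots+x_r=1$. We write the difference of the two integrands as a telescoping sum,

$$
\sum_{i=0}^r\left[G^0(x_0)J\cdots G^0(x_{i-1})J\;X(x_i)\;JG(x_{i+1})\cdots JG(x_r)\right]_{e\mu}.
$$

Consider the row vector to the left of $X$. Its $e$ component has modulus one. Since $B$ is unitary, its $\perp$ part has norm at most $\sum_{l<i}\lambda(x_l)$. The column vector to the right of $X$ has norm at most one, because $\|G\|\le1$. Its $e$ component is at most $\sum_{l>i}\lambda(x_l)$.

The blocks $X_{ee}$ and $X_{\perp\perp}$ thus give one term each for every pair of positions. The block $X_{\perp e}=G_{\perp e}$ gives one term for every triple. With $\xi(x)=0.05+0.209\Delta x\ge|X_{ee}|+\|X_{\perp\perp}\|$, we find

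$$
|R_r|\le\binom{r+1}{2}I^{r-1}(\lambda*\xi)+\binom{r+1}{3}I^{r-2}(\lambda*\lambda*\lambda).
\tag{14}
$$

Here $I^m$ denotes $m$ integrations from zero, evaluated at $x=1$, so $I^mx^\nu=\nu!/(\nu+m)!$. Equation (10) and Table I give

$$
\lambda*\xi\le|z|\,(0.0146\,x+0.1118\,\Delta x^2+0.1135\,\Delta^2x^3),\qquad
\lambda*\lambda*\lambda\le0.009\,|z|\Delta^2x^2 .
$$

We also have $|[w^r]|\le W^{r-1}$. For $W\le0.44$,

$$
\sum_{r\ge2}\binom{r+1}{2}\frac{\nu!\,W^{r-2}}{(r+\nu-1)!}\le2.04,\ 1.26,\ 0.90\quad(\nu=1,2,3),\qquad
\sum_{r\ge2}\binom{r+1}{3}\frac{2W^{r-2}}{r!}\le1.79 .
$$

All orders $r\ge2$ together therefore contribute to $|[R]|$ at most

$$
|z|\,W\,(0.03+0.141\Delta+0.12\Delta^2).
\tag{15}
$$

**Step 4: the sign.** Divide Eq. (8) by $-2iDze^{-iD}$ and call the result $A(w)={\rm sinc}(\Delta-\sigma w)+\eta(w)$. Equations (12), (13) and (15) give

$$
|[\eta]|\le b\equiv\frac{0.2\,\omega+0.015+0.105\Delta+0.08\Delta^2+W(0.03+0.19\Delta+0.12\Delta^2)}{2\Delta}.
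\tag{16}
$$

Throughout our ranges $b<1/3$. We apply Eq. (16) to the pairs $(0,w_1)$ and $(0,w_2)$, and bound $\eta(0)$ with Eq. (11). This gives

$$
\tfrac12|\eta(w_1)+\eta(w_2)|\le a\equiv0.145\,(1+1/\Delta)+|v|/3 .
\tag{17}
$$

Let $A_m=\frac12(A(w_1)+A(w_2))$. Then

$$
\sigma[P]=8\Delta^2|z|^2\,{\rm Re}\left(A_m^*\,\sigma[A]\right).
\tag{18}
$$

Let $j_1=-{\rm sinc}'$ be the spherical Bessel function. We have $|{\rm sinc}''|\le1/3$, $|j_1''|\le1/4$ and $|w_2-w_1|\le0.36$. Hence $A_m$ lies within $a$ of a real number that is at least ${\rm sinc}\,\omega-0.0054$. Likewise, $\sigma[A]$ lies within $b$ of a real number that is at least $j_1(\omega)-0.0014$. Define

$$
\rho_1=\frac{a}{{\rm sinc}\,\omega-0.0054},\qquad \rho_2=\frac{b}{j_1(\omega)-0.0014}.
$$

If $\rho_1^2+\rho_2^2<1$, the phases of $A_m$ and $\sigma[A]$ differ by at most $\arcsin\rho_1+\arcsin\rho_2<\pi/2$. Equation (18) is then positive.

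| | $\Delta=1.25$ | $\Delta=1.5$ | $\Delta=1.7$ |
|---|---|---|---|
| $v=+0.22$ | (0.41, 0.89) | (0.43, 0.81) | (0.46, 0.78) |
| $v=0$ | (0.35, 0.59) | (0.37, 0.56) | (0.40, 0.54) |
| $v=-0.22$ | (0.50, 0.79) | (0.56, 0.76) | (0.63, 0.77) |

*TABLE II: Values of $(\rho_1,\rho_2)$, rounded upward.*

The nine points of Table II divide the allowed $(\Delta,v)$ region into four rectangles. On each rectangle, $a$ and $b$ are linear in $v$, $a$ is convex in $\Delta$, and $\partial_\Delta^2b\ge-0.023$. For $1.03\le\omega\le1.92$, ${\rm sinc}\,\omega$ is concave and

$$
j_1''(\omega)=-\int_0^1y^3\sin(\omega y)\,dy\le-\frac{\sin\omega}{5}<-0.17 .
$$

Let $\rho_i^{\max}$ be the largest corner entry for a given rectangle. Then $\rho_i^{\max}$ times the denominator of $\rho_i$, minus its numerator, is concave in each variable separately. It is nonnegative at the corners, and hence on the whole rectangle. So $\rho_i\le\rho_i^{\max}$ there.

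The four pairs of maxima are $(0.43,0.89)$, $(0.46,0.81)$, $(0.56,0.79)$ and $(0.63,0.77)$. Their sums of squares are $0.977$, $0.868$, $0.938$ and $0.990$. All are below one, which proves Eq. (9). ∎

It follows that no NH model in Table I gives the same pair $(P(w_1),P(w_2))$ as any IH model in Table I. The two models may differ in octant, in phases and in their entire sterile sector. This excludes both the right-octant and the wrong-octant wrong-hierarchy solutions of Ref. [2], using neutrinos alone. It also excludes the three-flavor hierarchy-$\delta_{13}$ degeneracy.

### B. Removing the degeneracies at the event level

Equation (9) holds at each $L/E$ in the window. It therefore survives averaging with any nonnegative weight that is supported there and common to both experiments. Denote such an average by $\langle\cdot\rangle$, and define

$$
Q=\ln\frac{\langle P(w_2)\rangle}{\langle\bar P(w_2)\rangle}-\ln\frac{\langle P(w_1)\rangle}{\langle\bar P(w_1)\rangle}.
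\tag{19}
$$

Every model in Table I has $\sigma Q>0$. A normalization error common to both beam modes of one experiment cancels in $Q$. Matching the weights requires the flux and detector response of each experiment, and the uncertainty of that matching belongs in the error on $Q$.

Suppose $Q$ is measured to be $Q_{\rm obs}$ with Gaussian error $\delta Q$. Every model whose hierarchy is opposite to the sign of $Q_{\rm obs}$ predicts a value on the other side of zero. It therefore has $\chi^2\ge(Q_{\rm obs}/\delta Q)^2$. For data generated at a true point, this gives

$$
\Delta\chi^2_{\rm hierarchy}\ge(Q_{\rm true}/\delta Q)^2 .
\tag{20}
$$

The bound already includes the minimization over all wrong-hierarchy models in Table I.

## V. RESULTS FOR HIERARCHY SENSITIVITY

We now find the size of $Q$ and remove the restriction on $\nu_\tau$ mixing. In this section all extra states are averaged, $\Delta=\pi/2$ and $\Delta m^2_{21}=0$. We work to first order in $w$, so that

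$$
Q\simeq(w_2-w_1)\Lambda,\qquad \Lambda=\partial_w\ln(P/\bar P)\big|_{w=0}.
$$

The mixing angles are treated exactly.

Write $F=a_3a_3^\dagger g_3-M$, with $M=\sum_{j\ge4}a_ja_j^\dagger$, and define

$$
\zeta=M_{e\mu},\qquad q=-a_3^\dagger Ja_3,\qquad
y=U_{e3}(a_3^\dagger JM)_\mu+(MJa_3)_eU^*_{\mu3},\qquad y'=(MJM)_{e\mu}.
$$

At $\Delta=\pi/2$ we have $e^{iD}(g_3*g_3)(1)=-4/\pi$ and $e^{iD}\int_0^1g_3\,dx=2/\pi-i\sigma$. Equation (5) then gives

$$
ie^{iD}S_{e\mu}=\sigma(2z+\zeta)+w\left[\frac2\pi(2zq-y)+i\sigma(y+y')\right]+O(w^2).
$$

For antineutrinos we conjugate the mixing parameters and reverse $w$. The term $i\sigma(y+y')$ contributes equally to $P$ and $\bar P$, which leaves

$$
\Lambda=\frac{8\sigma}{\pi}\,\frac{{\rm Re}\left[(2z+\zeta)^*(2zq-y)\right]}{|2z+\zeta|^2+C}.
\tag{21}
$$

**Arbitrary $\theta_{34}$.** *Let $u_e$ and $u_\mu$ be as in Table I, and let $\epsilon_e^2,\epsilon_\mu^2\le0.025$. Then $\sigma\Lambda>0$, with no condition on $\epsilon_\tau$.*

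To prove this, let $u_\tau=|U_{\tau3}|$, so that $q=u_\mu^2+u_\tau^2-u_e^2>0$. Since $\epsilon_\tau\le1$, the Cauchy–Schwarz inequality gives

$$
|y|\le(\epsilon_eu_\mu+\epsilon_\mu u_e)(\epsilon_eu_e+\epsilon_\mu u_\mu+u_\tau).
$$

Put $\alpha=\epsilon_eu_e+\epsilon_\mu u_\mu$ and $\beta=u_\mu^2-u_e^2$. The maximum of $(\alpha+u_\tau)/(\beta+u_\tau^2)$ over $u_\tau$ is $(\alpha+\sqrt{\alpha^2+\beta})/2\beta$. This decreases with $u_\mu$ and is at most $1.021$. Hence

$$
\frac{|y|}{2|z|q}\le1.021\left(\frac{\epsilon_e}{2u_e}+\frac{\epsilon_\mu}{2u_\mu}\right)<0.71,\qquad \frac{|\zeta|}{2|z|}<0.145 .
$$

The squares of these two bounds sum to less than one. The phase argument of Step 4 then shows that the real part in Eq. (21) is positive. ∎

For the benchmark, $q\simeq1$ and $y\simeq-\zeta s_{23}^2$, where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. We expand to first order in $\zeta/z$ and drop relative corrections of order $s_{13}^2$, $s_{14}^2$ and $s_{24}^2$. The result is

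$$
Q\simeq\frac{8\sigma}{\pi}(w_2-w_1)\left[1-\frac{c_{23}^2s_{14}s_{24}}{2s_{13}s_{23}}\cos(\delta_{13}-\delta_{14})\right].
\tag{22}
$$

At $\theta_{23}=45^\circ$ the coefficient of the cosine is $0.06$. The sterile phase thus changes $Q$ by only about $\pm6\%$. Moreover, $|Q|$ is largest at $\delta_{13}-\delta_{14}=\pm180^\circ$. This includes the point $(-90^\circ,90^\circ)$ at which Ref. [2] found the worst loss for NOνA alone.

Equation (22) gives $|Q|\simeq0.38$ for T2K–NOνA and $|Q|\simeq0.71$ for T2K–DUNE. By Eq. (20), the first pair reaches $2\sigma$ at $\delta Q\simeq0.19$ and $3\sigma$ at $\delta Q\simeq0.13$. The second pair reaches $5\sigma$ at $\delta Q\simeq0.14$.

Without backgrounds or systematics, $\delta Q^2=\sum_i1/N_i$ over the four samples. These three targets then need about 110, 250 and 200 signal events per sample inside the window. These are leading-order estimates. Existing antineutrino appearance samples contain only tens of events, so the test requires more data.

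## VI. CONCLUSION

We have shown that the hierarchy degeneracies caused by sterile neutrinos at NOνA are removed by a comparison with T2K at equal $L/E$. Within Table I, the hierarchy is given by the sign of the difference between the two appearance probabilities. The same holds with DUNE in place of NOνA. The proof covers all orders in the matter potential and any number of sterile states, and it includes the benchmark of Ref. [2] for every choice of phases. One measured double ratio then tests the wrong hierarchy for this whole class of models.

The proof assumes constant density and equal electron and neutron numbers. The limit $\epsilon^2\le0.05$ comes from our estimates and is not claimed to be optimal. For larger $\nu_\tau$ mixing we have established the sign only at first order in the matter potential, at the oscillation maximum and without the solar splitting. Models with $\theta_{13}\to0$, such as the reactor clone solution of Ref. [8], lie outside Table I. The significance attainable with real backgrounds and detector responses remains to be determined by simulation.
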